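\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}

\newcommand{\lm}{\longrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\w}{\omega}
\newcommand{\shom}{\mathcal{H}\mathit{om}}
\newcommand{\send}{\mathcal{E}\!\mathit{nd}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Newt}{Newt}

\title{A Brill--Noether Theorem for Quaternion Orders on the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $A$ be a maximal quaternion order on $\PP^2$ ramified on a generic curve of any degree $d\geq 4$. We prove that $A$ has line bundles with given Chern classes exactly when their expected number of moduli is non-negative, and that all the moduli schemes are smooth of the expected dimension. This determines the second Chern classes of all maximal orders in the same division algebra. Smoothness is also proved for orders of degree three.
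\end{abstract}
\maketitle
The base field is $\C$ unless another is named, and modules are coherent left modules. Chern classes and Euler characteristics without a subscript are those of the underlying sheaves on $\PP^2$.

\section{Introduction} \label{sintro}

The rank one torsion-free modules over a maximal order on a surface have projective moduli schemes \cite{HS}, which take the place of the Picard scheme. Chan and Kulkarni \cite{CK} studied them for the quaternion order on $\PP^2$ ramified on a smooth quartic. They showed that the moduli schemes are smooth, listed the Chern classes of line bundles, and found a point or a genus two curve when $c_2$ is minimal. Further results on del Pezzo orders are in \cite{Le}, \cite{HR} and \cite{Sh}.

For a del Pezzo order, the obstruction groups vanish because the canonical bimodule is negative. A quaternion order ramified on a plane curve of degree $d\geq 7$ has ample canonical class, and here much less is known. The general theory of twisted sheaves gives generic smoothness when $c_2$ is large \cite{Li}. At the other end lies the problem, going back to Artin and de Jong \cite{AdJ}, of finding the least $c_2$ of a maximal order in a given division algebra. There are lower bounds in \cite{AdJ}, and upper bounds for Azumaya algebras in \cite{BGJK}.

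We show that the three features of the quartic case persist in every degree, provided the ramification curve is generic. Let $A$ be a maximal quaternion order ramified on a curve of degree $d \geq 4$ whose equation has algebraically independent coefficients. A rank one torsion-free module has $c_1\equiv d \pmod 2$, and its expected number of moduli is
\begin{equation} \label{erho}
\rho = 2c_2-\tfrac34 c_1^2-c_2(A)+\tfrac14 d(d+6)-3 .
\end{equation}
Our main result, theorem~\ref{tmain}, says that the moduli scheme is empty if $\rho<0$, and that for $\rho\geq 0$ it contains line bundles and is everywhere smooth of dimension $\rho$. This is an analogue for orders of the Brill--Noether and Gieseker--Petri theorems \cite{GH}, \cite{G}. It follows that the moduli scheme for minimal $c_2$ is a finite set of reduced points or a smooth curve. It also follows that the minimum in the problem of Artin and de Jong is $g+2$ or $g+3$, where $g$ is the genus of the ramification curve, and we say which. As for curves, some genericity hypothesis is necessary.

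The smoothness statement is also proved for orders of degree three. We do not treat existence in degree three, orders of higher degree, or connectedness of the moduli schemes.

Section~\ref{sreview} collects background and proves (\ref{erho}). In section~\ref{shiggs} we observe that a non-zero obstruction group yields an element of the division algebra whose characteristic polynomial has degrees bounded independently of $c_2$. We exclude such elements by degenerating to a symbol algebra and applying a tropical minimum principle. For tropical methods in the Petri problem on curves, see \cite{JP}. In section~\ref{sconic} we construct orders with small $c_2$ by adding lines to the discriminant of a conic bundle, one at a time. The idea of following an elementary transformation by a deformation comes from de Jong \cite{dJ}. The last two sections give the results on Chern classes and minimal moduli schemes.

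\section{Review of orders on the plane} \label{sreview}

Let $e$ be $2$ or $3$. We use homogeneous coordinates $x,y,z$ and set $z=1$ to write the function field as $\C(x,y)$. A Brauer class of this field is determined by its residues. If $D\subset\PP^2$ is a smooth curve of degree $d$, then the classes of order $e$ unramified away from $D$ correspond to the non-zero elements $\eta\in H^1(D,\Z/e)$ \cite{AM}. Such a class is represented by a division algebra $Q(D,\eta)$ of degree $e$ \cite{dJ}. We write $\tilde D\to D$ for the connected \'etale cover defined by $\eta$.

A form is {\em generic over} a field $k_0$ if its coefficients are algebraically independent over $k_0$. If $k_0 = \Q$ we just call it, and its curve of zeros, {\em generic}. The pairs $(D,\eta)$ are parametrised by a finite \'etale cover $\mathcal R$ of the space of smooth curves of degree $d$. Generic pairs on one component of $\mathcal R$ are conjugate under $\mathrm{Aut}(\C/\bar\Q)$. So it suffices to prove our statements for one generic pair on each component. This pair may be taken over any algebraically closed field isomorphic to $\C$, such as the field of Puiseux series
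\[ K=\bigcup_m \C((\tau^{1/m})) .\]

By Beauville \cite{B}, the monodromy group on $H^1(D,\Z)$ is the full symplectic group if $d$ is even. If $d$ is odd, it is the subgroup preserving a quadratic form $q$ on $H^1(D,\Z/2)$ which refines the intersection pairing. Hence for $d\geq 4$ the space $\mathcal R$ is connected unless $e=2$ and $d$ is odd. In that case it has two components, distinguished by $q(\eta)$.

Let $A$ be a maximal order in $Q(D,\eta)$. It is Azumaya away from $D$. \'Etale locally along $D$, it is the ring of $e\times e$ matrices which are upper triangular modulo the equation of $D$ (see \cite{AM}, \cite{CI}). Thus $A$ has global dimension two, and reflexive modules are locally projective. There is an invertible ideal $J$ with $J^e=A(-D)$ and $A/J=\calo_{\tilde D}$, and the dual of $A$ under the reduced trace is $J^{1-e}$. With $\w_A=J^{1-e}(-3)$, Serre duality reads
\[ \Ext^i_A(M,N)^*\simeq\Ext^{2-i}_A(N,\w_A\otimes_A M) .\]

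A {\em line bundle} is a locally projective $A$-module of dimension one over $Q(D,\eta)$ at the generic point. The reflexive hull $M^{**}$ of a rank one torsion-free module is a line bundle. The sheaf of endomorphisms of a line bundle, acting on the right, is a maximal order in $Q(D,\eta)$. Every maximal order $A'$ arises in this way, from the line bundle $(AA')^{**}$.

Hoffmann and Stuhler \cite[theorem~2.4, lemmas~3.1 and~3.2]{HS} show that rank one torsion-free modules with fixed Chern classes have a projective coarse moduli scheme $\mathcal M(c_1,c_2)$. Its tangent space at $M$ is $\Ext^1_A(M,M)$, and it is smooth there if $\Ext^2_A(M,M)=0$. Since $\Hom_A(M,M)=\C$, its dimension at $M$ is then
\[ \rho(M):=1-\chi_A(M,M), \qquad\text{where } \chi_A=\sum(-1)^i\dim\Ext^i_A .\]
For a line bundle we have $\rho(M)=1-\chi(\send_A M)$.

\begin{prop} \label{prr}
Let $e=2$ and let $M$ be torsion-free of rank one. Then $c_1(M)=2t-d$ for an integer $t=t(M)$, and
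\begin{equation}\label{err}
\rho(M)=1+\chi(A)-2\chi(M)+t(t+6-d) .
\end{equation}
Equivalently, $\rho(M)$ is given by (\ref{erho}).
\end{prop}
\textbf{Proof.}
We have $c_1(J^{-1}/A)=2d$, so $c_1(A)=-d$. Let $N$ be a line bundle. As $\tilde D$ is connected, $N/JN$ is an invertible sheaf on $\tilde D$. By Nakayama's lemma, $N$ is Zariski locally isomorphic to $A$ along $D$, and the same is clear on the Azumaya locus. So $N$ is given by a cocycle $g$ with values in $A^\times$. If the cocycle $\Nrd g$ defines $\calo(t)$, then $c_1(N)=2t-d$.

We claim that if $T$ is an $A$-module of rank zero, then $c_1(T)$ is even and
\begin{equation}\label{etwist}
\chi_A(N,T)=\chi(T)-\tfrac12\, t(N)\,c_1(T) .
\end{equation}
The sheaf $\shom_A(N,T)$ is obtained by regluing $T$ with $g^{-1}$, so the claim holds if $T$ has finite length. By d\'evissage, we may now assume that $T$ is a vector bundle on the normalisation of an integral curve $C$, and that $JT=0$ if $C=D$. At the generic point of $C$, the order acts through $\C(\tilde D)$ if $C = D$, and otherwise through a $2\times2$ matrix algebra by Tsen's theorem. In both cases $T$ has even rank $2r$, and $g$ acts with determinant $(\Nrd g)^r$. Regluing therefore lowers the degree by $r\,t(N)\deg C$, which proves the claim.

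Suppose that $M$ is a line bundle. In the Grothendieck group, $[M]=[A]+T$, where $T$ is a difference of rank zero modules and $c_1(T)=2t$. The line bundle $\w_A^{-1}=J(3)$ has $t(\w_A^{-1})=6-d$. By Serre duality and (\ref{etwist}),
\begin{align*}
\chi_A(M,M)&=\chi(A)+\chi_A(\w_A^{-1},T)+\chi_A(M,T)\\
&=\chi(A)+2\chi(T)-t(6-d)-t^2 ,
\end{align*}
which is (\ref{err}).

In general, let $S=M^{**}/M$ and $l=\chi(S)$. Then $\chi_A(M^{**},S)=\chi_A(S,M^{**})=l$. Also $\chi_A(S,S)=0$, because every simple module moves in a flat family with varying support. So passing from $M^{**}$ to $M$ adds $2l$ to both sides of (\ref{err}). Finally, substituting $\chi=4+\frac12c_1(c_1+3)-c_2$ for $A$ and $M$ gives (\ref{erho}).
\qed

\section{Higgs fields on generic orders} \label{shiggs}

In this section we show that the obstruction groups vanish. The following definition removes all mention of modules from the problem.

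\begin{defn}
Let $Q$ be a central simple algebra of degree $e$ over $k(x,y)$, and let $F\in k[x,y,z]$ be a non-zero form of degree $d$. For $\phi\in Q$, write $X^e+\sum_i a_i(\phi)X^{e-i}$ for the reduced characteristic polynomial. A {\em Higgs field} for $(Q,F)$ is a non-zero element $\phi \in Q$ such that, for $1\leq i\leq e$,
\[ F(x,y,1)^{i-1}a_i(\phi) \ \text{ is a polynomial of degree at most } (i-1)d-3i .\]
\end{defn}
In particular, a Higgs field has reduced trace zero.

\begin{lemma} \label{lobstr}
Let $F$ be the equation of $D$, and let $A$ be a maximal order in $Q=Q(D,\eta)$. If $\Ext^2_A(M,M)\neq0$ for some rank one torsion-free module $M$, then $(Q,F)$ has a Higgs field.
\end{lemma}
\textbf{Proof.}
A non-zero map $M\to\w_A\otimes_AM$ extends to reflexive hulls. By Serre duality we may thus assume that $M$ is a line bundle. Put $A'=\send_AM$. Then $H^2(A')\neq0$, so $\w_{A'}$ has a non-zero section $\phi$. Away from $D$ we have $\w_{A'}=A'(-3)$. Along $D$, the valuation of $\phi$ is at least $(1-e)/e$, where a local equation of $D$ has valuation one. Hence $a_i(\phi)$ has a pole of order less than $i$ along $D$, and is a section of $\calo(-3i)\otimes\calo((i-1)D)$.
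\qed \vspace{2mm}

Give a polynomial in $K[x,y]$ the least $\tau$-adic valuation of its coefficients. This defines the Gauss valuation of $K(x,y)$. Its valuation ring $R$ has residue field $\C(x,y)$, and we denote reduction by a bar.

\begin{lemma} \label{lspecial}
Let $\Lambda$ be an Azumaya $R$-algebra of degree $e$. Let $F$ be a form over $K$ with integral coefficients and $\bar F\neq0$. If $(\Lambda\otimes_R K(x,y),F)$ has a Higgs field, then so does $(\bar\Lambda,\bar F)$.
\end{lemma}
\textbf{Proof.}
Multiply the Higgs field by a rational power of $\tau$, so that it lies in $\Lambda$ and has non-zero reduction. The polynomials $F^{i-1}a_i$ then have integral coefficients, and reduction does not raise their degrees.
\qed \vspace{2mm}

Let $(x,y)_e$ be the symbol algebra, generated by $u,v$ with $u^e=x$, $v^e=y$ and $vu=\zeta uv$ for a primitive $e$-th root of unity $\zeta$. It is a division algebra. The next result is the main step.

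\begin{prop} \label{ptropical}
Let $Z$ be a generic form of degree $m\geq1$. Then $((x,y)_e,\,xyzZ)$ has no Higgs field.
\end{prop}
\textbf{Proof.}
We may work over $K$ and take
\[ Z=\sum_{i+j\leq m}c_{ij}\,\tau^{\,i^2+j^2+(i+j)^2}x^iy^j \]
with $c_{ij}\in\C$ algebraically independent. Suppose that $\phi$ is a Higgs field and put $\psi=xy\phi$. Then
\[ a_i(\psi)=P_i/Z^{i-1} ,\]
where $P_i$ is $xy$ times a polynomial of degree at most $(i-1)m-3$. We have $P_e\neq0$, since the algebra is a division algebra. Writing $\Newt$ for the Newton polygon, we see that $\Newt P_e$ lies in the interior of $(e-1)\Newt Z$.

For $\xi\in\mathbb R^2$, let $\nu_\xi$ be the monomial valuation of $K(x,y)$ which gives $\tau,x,y$ the values $1,\xi_1,\xi_2$. Consider
\[ h(\xi)=\nu_\xi(P_e)-(e-1)\nu_\xi(Z) .\]
This function is piecewise affine with rational coefficients. It tends to $+\infty$ with $|\xi|$, by the statement on Newton polygons. So it attains its minimum at a rational point. After rescaling $x,y,Z$ and $\psi$ by powers of $\tau$, we may assume that the minimum is at $\xi=0$ and that $\nu_0(Z)=\nu_0(P_e)=0$. For small $\xi$ we then have
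\[ 0\leq h(\xi)=\min_{\mu\in\Newt\bar P_e}\langle\mu,\xi\rangle-(e-1)\min_{\mu\in\Newt\bar Z}\langle\mu,\xi\rangle ,\]
and therefore
\begin{equation}\label{enewt}
\Newt\bar P_e\subseteq(e-1)\Newt\bar Z .
\end{equation}

The Azumaya $R$-algebra generated by $u,v$ reduces to a division algebra, and $\Nrd\psi$ is a unit of $R$. So $\psi$ lies in this algebra. Its reduction $\bar\psi$ has trace zero, and $a_i(\bar\psi)=\bar P_i/\bar Z^{i-1}$.

The lines on which one of $i$, $j$, $i+j$ is an integer cut $\Newt Z$ into unit triangles. The piecewise linear interpolation of $i^2+j^2+(i+j)^2$ is convex, and has these triangles as its domains of linearity. Hence $\Newt\bar Z$ is contained in one such triangle $\Delta$. Since $e-1\leq2$, every lattice point of $(e-1)\Delta$ lies on an edge. By (\ref{enewt}), some edge contains an exponent of $\bar P_e$.

We now make a monomial change of coordinates, which at worst inverts $\zeta$. We also multiply $\bar Z$ by a monomial, and each $\bar P_i$ by the $(i-1)$-st power of that monomial. In this way we arrange that
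\[ \bar Z=b_0+b_1x+b_2y, \qquad b_j\in\C, \]
and that the polynomial $\bar P_e$ is not divisible by $y$. The other $\bar P_i$ are Laurent polynomials. By (\ref{enewt}), $b_0+b_1x\neq0$, and the non-zero function $\bar P_e(x,0)/(b_0+b_1x)^{e-1}$ is regular at $x=0$ and $x=\infty$.

The $y$-adic valuation extends to $(x,y)_e$, with uniformiser $v$ and residue field $\C(u)$. The reduced norm of $\bar\psi$ is a unit, so $\bar\psi$ has a non-zero residue $r\in\C(u)$. Modulo $y$, the reduced characteristic polynomial of $\bar\psi$ is $\prod_j(X-r(\zeta^ju))$. At a point $u\neq0,\infty$, its $i$-th coefficient has a pole of order at most $i-1$, since $b_0+b_1u^e$ has only simple zeros there. So $r$ has no pole at such a point. The points $u=0,\infty$ are totally ramified over the $x$-line, and the norm of $r$ is regular at them, so they are not poles either. Thus $r$ is a non-zero constant. This is impossible because its trace is zero.
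\qed \vspace{2mm}

To pass to smooth curves, we deform the Brauer class. Let $O\subset K$ be the henselisation of $\C[\tau]$ at $\tau=0$.

\begin{lemma} \label{lgysin}
Let $F_0$ define a curve $D_0$ with at worst nodes, and let $G$ be a form of the same degree which is non-zero at the nodes. Let $\cald\subset\PP^2_O$ be defined by $F_0+\tau G$. Then any $\eta_0\in H^1(D_0,\Z/e)$ extends to a class $\eta$ on $\cald$. There is an $e$-torsion Brauer class on $\PP^2_O-\cald$ whose residues on each fibre are the restrictions of $\eta$.
\end{lemma}
\textbf{Proof.}
By proper base change, $\eta_0$ extends and $H^3(\PP^2_O,\mu_e)=0$. The divisor $\cald$ is regular, so the Gysin sequence shows that the residue map $H^2(\PP^2_O-\cald,\mu_e)\to H^1(\cald,\Z/e)$ is surjective. Residues commute with restriction to the closed fibre away from the nodes, since the fibre is transverse to $\cald$ there.
\qed

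\begin{thm} \label{tsmooth}
Let $e=2$ or $3$, and let $D$ be a generic curve of degree $d\geq4$ with equation $F$. Then $(Q(D,\eta),F)$ has no Higgs field for any $\eta\neq0$. Consequently, for any maximal order $A$ in $Q(D,\eta)$ and any rank one torsion-free module $M$, we have $\Ext^2_A(M,M)=0$, and the moduli scheme is smooth of dimension $\rho(M)$ at $M$.
\end{thm}
\textbf{Proof.}
We first replace the triangle by a smooth cubic. Put
\[ C_s=xyz+s(x+y)^{3-e}(x+y+z)^e,\qquad Q_s=\Big(\frac{C_s}{y^{3-e}z^e},\ \frac xy\Big)_e .\]
Take $s\in\C$ transcendental. The cubic $C_s=0$ is smooth by Bertini's theorem, as the two generators of the pencil have no common singular point. The residues of $Q_s$ along the three coordinate lines are trivial, by inspection of the tame symbol. So $Q_s$ ramifies only on this cubic. We also have $Q_0=(xy^{e-2},x/y)_e\simeq(x,y)_e$.

Let $Z$ be a form of degree $d-3$ generic over $\Q(s)$. Choose an isomorphism $\C\simeq K$ over $\bar\Q$ which fixes the coefficients of $Z$ and sends $s$ to $\tau$. Then $Q_s$ has good reduction $Q_0$, so it is a division algebra. Lemma~\ref{lspecial} and proposition~\ref{ptropical} show that $(Q_s,C_sZ)$ has no Higgs field.

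Next let $D_0$ be the nodal curve $C_sZ=0$. Glue the cover of the cubic defined by $Q_s$ to the trivial cover of $Z=0$, to obtain $\eta_0\in H^1(D_0,\Z/e)$. Apply lemma~\ref{lgysin} with $G$ generic over the field of coefficients of $C_sZ$. We get a generic pair $(D,\eta)$ over $K$. The class of $Q(D,\eta)$ is unramified along $\tau=0$, and restricts there to the class of $Q_s$. The algebra is defined over some $\C((\tau^{1/m}))$, and a maximal order in it over the local ring of the divisor $\tau = 0$ is Azumaya with reduction $Q_s$. By lemma~\ref{lspecial}, there is no Higgs field for this pair.

It remains to reach both components of $\mathcal R$ when $e=2$ and $d$ is odd. Changing the gluing at one node replaces $\eta$ by $\eta+\delta$, where $\delta$ is dual to the vanishing cycle of that node. We have $\eta\cdot\delta=0$, since $\eta$ comes from $D_0$. The node is non-separating, so $\delta\neq0$. The nodes of a plane curve can be smoothed independently, so the transvection in $\delta$ lies in the monodromy group and preserves $q$. This forces $q(\delta)=1$, whence $q(\eta+\delta)=q(\eta)+1$.

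The last assertion follows from lemma~\ref{lobstr}.
\qed

\section{Adding a line to a conic bundle} \label{sconic}

From now on $e=2$. By a {\em ternary form} we mean a rank three vector bundle $W$ on $\PP^2$, together with a symmetric bilinear form $b$ with values in a line bundle $L$, which has rank three generically and rank at least two everywhere. \'Etale locally, $W$ has a basis $w_0,w_1,w_2$ with
\begin{equation}\label{elocal}
b(w_0,w_0)=f,\qquad b(w_1,w_2)=1 ,
\end{equation}
and all other products zero. Here $f$ is an equation of the discriminant curve $D$. The isotropic lines of $W|_D$ modulo its radical form an \'etale double cover $\tilde D\to D$. Let $V$ be the sheaf of skew-adjoint endomorphisms of $W$. One sees from (\ref{elocal}) that
\[ V\simeq\Lambda^2W\otimes L^{-1} .\]

We call the form {\em standard} if $D$ is smooth and $\tilde D$ is connected. Its even Clifford algebra $\calo\oplus V$ is then a maximal order in $Q(D,\eta)$, where $\eta$ is the class of $\tilde D$. Moreover, the conic bundle $X\subset\PP(W)$ defined by $b$ is a smooth threefold with no rational section over $\PP^2$ (see \cite{AM}).

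\begin{lemma} \label{ldeform}
Suppose that a ternary form has $H^2(V)=0$, reduced discriminant $D$ and connected cover $\tilde D$. Then any neighbourhood of it in the stack of ternary forms contains a standard form with generic discriminant.
\end{lemma}
\textbf{Proof.}
The ternary forms with values in $L$ make up an algebraic stack, locally of finite type. We show that the discriminant morphism to $|\calo(d)|$ is smooth at the given point.

Take a small extension $B'\to B$ of Artin local rings with kernel $I$, a deformation of the form over $B$, and a lift $D'$ of its discriminant to $B'$. Locally, we can lift the form by replacing $f$ in (\ref{elocal}) with an equation $f'$ of $D'$ which lifts $f$. A hyperbolic pair of vectors always lifts, so every lift with discriminant $D'$ is locally of this shape. Two choices of $f'$ differ by a unit congruent to $1$ modulo $I$, and this is the square of another such unit. So lifts exist locally and are locally isomorphic, with sheaf of automorphisms $V\otimes I$. The obstruction to a global lift lies in $H^2(V)\otimes I=0$.

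The discriminants of nearby forms therefore fill an open subset of $|\calo(d)|$, which contains generic curves. The condition $h^0(\calo_{\tilde D})=1$ is open, so their double covers are connected.
\qed \vspace{2mm}

The first half of the next proof follows the classical argument for the Grauert--M\"ulich theorem.

\begin{lemma} \label{lsections}
Let $X$ be the conic bundle of a standard form, and let $\ell$ be a very general line. For every $k\geq-1$, the surface $X_\ell$ over $\ell$ has a section of self-intersection $k$.
\end{lemma}
\textbf{Proof.}
We first show that every section $\sigma$ has $\sigma^2\geq-1$. The curves in $X$ which map isomorphically to lines lie in countably many irreducible families. As $\ell$ is very general, $\sigma$ belongs to a family which dominates the dual plane. Suppose that this family sweeps out only a surface $Y$. The inverse image in $Y$ of a general line is irreducible by Bertini's theorem, so it is a single curve of the family. Then $Y\to\PP^2$ is birational, which is impossible. Hence the family covers $X$, and its general member has globally generated normal bundle. This bundle has degree $\sigma^2+1$, so $\sigma^2\geq-1$.

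The surface $X_\ell$ is smooth and has a singular fibre. Contract one component of each singular fibre to obtain a Hirzebruch surface. On it, take the negative section if there is one, and otherwise a section of square zero through a blown-up point. Its strict transform has negative self-intersection, which must be $-1$.

Finally, suppose that $\sigma^2=k\geq-1$, and let $E$ be a component of a singular fibre which meets $\sigma$. The divisor $\sigma+E$ has degree $k+1 \geq 0$ on $\sigma$ and degree $0$ on $E$. Since $H^1(\calo_{X_\ell})=0$, its linear system is basepoint free. The general member is smooth and connected, so it is a section of self-intersection $k+1$.
\qed

\begin{prop} \label{paddline}
Consider a standard form with discriminant $D$, and an integer $k\geq-1$. There are a line $\ell$ and a ternary form with discriminant $D+\ell$ and connected double cover, whose sheaf $V'$ of skew-adjoint endomorphisms fits in an exact sequence
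\begin{equation}\label{eV}
0\lm V'\lm V\lm\calo_\ell(k)\lm0 .
\end{equation}
\end{prop}
\textbf{Proof.}
Choose $\ell$ and a section $\sigma$ with $\sigma^2=k$ as in lemma~\ref{lsections}. The section corresponds to an isotropic line subbundle $N\subset W|_\ell$. It avoids the nodes of the singular fibres, so $N$ is nowhere contained in the radical. We may therefore choose the basis in (\ref{elocal}) so that $w_1$ spans $N$ along $\ell$. Put
\[ W'=\ker(W\lm W|_\ell/N) .\]
If $\lambda$ is a local equation of $\ell$, then $W'$ has basis $\lambda w_0,w_1,\lambda w_2$. So $b$ takes values in $L(-\ell)$ on $W'$, and as such has the shape (\ref{elocal}) with $\lambda f$ in place of $f$. This is a ternary form with discriminant $D+\ell$. Its double cover restricts to $\tilde D$ over $D$, and so is connected.

The subsheaf $V'=\Lambda^2W'\otimes L^{-1}(\ell)$ of $V$ has local basis $w_0\wedge w_1$, $w_1\wedge w_2$, $\lambda w_0\wedge w_2$. Using $W|_\ell/N^\perp\simeq N^{-1}\otimes L$, we find
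\[ V/V'\simeq\Lambda^2(W|_\ell/N)\otimes L^{-1}\simeq\shom(N,N^\perp/N) .\]
This is the normal bundle of $\sigma$ in $X_\ell$.
\qed \vspace{2mm}

For odd $d$, we need to know on which component of $\mathcal R$ a standard form lies. Regard $\eta$ as a 2-torsion line bundle on $D$, and define $\eps=\eps(D,\eta)\in\{0,1\}$ by
\[ \eps\equiv h^0\big(\eta\otimes\calo_D(\tfrac{d-3}2)\big)+\tfrac18(d-1)(d-3) \pmod 2 .\]
The parity argument below is of a kind familiar from the theory of theta characteristics \cite{Mu}.

\begin{lemma} \label{lparity}
If a ternary form has smooth discriminant of odd degree $d=2n+3$, then $\chi(V)\equiv\eps\pmod 2$.
\end{lemma}
\textbf{Proof.}
Since $d=3\deg L-2c_1(W)$, we may twist $W$ so that $L=\w_{\PP^2}$. Then $c_1(W)=-n-6$ and $W^*\otimes L\simeq V(n)$. Let $N_0\subset W|_D$ be the radical. We have $\eta\simeq\det(W|_D/N_0)\otimes L^{-1}$, and the cokernel of $b$ is $N_0^{-1}\otimes L$. This gives an exact sequence
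\begin{equation}\label{etheta}
0\lm W\lm W^*\otimes\w_{\PP^2}\lm\eta(n)\lm0 .
\end{equation}
By Serre duality, the induced map on $H^1$ is a bilinear form on $H^1(W)$. It is skew-symmetric because $b$ is symmetric, so it has even rank. Hence $h^0(\eta(n))$ is congruent modulo 2 to
\[ \chi(W)=\chi(V(n))=\chi(V)-nd+\tfrac32n(n+3)=\chi(V)+\tfrac12n(3-n) .\]
Finally, $\frac12n(3-n)\equiv\frac12n(n+1)=\frac18(d-1)(d-3)$.
\qed

\begin{thm} \label{texist}
Let $D$ be generic of degree $d\geq4$, let $\eta\neq0$, and let $\rho\geq0$ be an integer. If $d$ is odd, assume that $\rho\equiv\eps(D,\eta)\pmod 2$. Then $Q(D,\eta)$ contains a maximal order $A'$ with $\chi(A')=1-\rho$.
\end{thm}
\textbf{Proof.}
A general symmetric $3\times3$ matrix of linear forms is a ternary form whose discriminant is a smooth cubic. Here (\ref{etheta}) shows that $H^0(\eta)=0$, so the form is standard. Also $V\simeq\calo(-1)^3$ has no cohomology.

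Suppose that we have a standard form with discriminant of degree $d-1$ and $H^*(V)=0$. Apply proposition~\ref{paddline} with $k=\rho-1$. By (\ref{eV}),
\[ h^0(V')=h^2(V')=0,\qquad h^1(V')=\rho .\]
By lemma~\ref{ldeform} and semicontinuity, there is a standard form with the same cohomology and with generic discriminant of degree $d$. The case $\rho=0$ continues the induction. So for all $d\geq4$ and $\rho\geq0$, some generic pair admits a maximal order with Euler characteristic $1-\rho$.

If $d$ is even, then $\mathcal R$ is connected and we are done. If $d$ is odd, this pair has $\eps\equiv\rho$ by lemma~\ref{lparity}. In particular, $\eps$ takes both values on generic pairs. Conjugate pairs have the same $\eps$, so it distinguishes the two components of $\mathcal R$, and the theorem follows.
\qed

\section{Chern classes of line bundles} \label{schern}

We now combine theorems~\ref{tsmooth} and~\ref{texist}.

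\begin{thm} \label{tmain}
Let $A$ be a maximal quaternion order on $\PP^2$ ramified on a generic curve of degree $d\geq4$. Let $c_1,c_2$ be integers with $c_1\equiv d\pmod2$, and define $\rho$ by (\ref{erho}).
\begin{enumerate}
\item If $\rho<0$, then $\mathcal M(c_1,c_2)$ is empty.
\item If $\rho\geq0$, then $A$ has a line bundle with Chern classes $c_1,c_2$, and $\mathcal M(c_1,c_2)$ is a smooth projective scheme of pure dimension $\rho$.
\end{enumerate}
\end{thm}
\textbf{Proof.}
By theorem~\ref{tsmooth} and proposition~\ref{prr}, only the existence of line bundles remains to be proved. Write $c_1=2t-d$. Formula (\ref{err}) shows that $\rho$ is an integer, and that
\begin{equation}\label{eparity}
\rho\equiv1+\chi(A)+(d+1)t\pmod2 .
\end{equation}
If $d$ is odd, then $\rho$ thus has the same parity as $\rho(M)$ for every line bundle $M$. By theorem~\ref{texist}, this parity is $\eps$.

For any $d$, then, theorem~\ref{texist} provides a maximal order $A'$ with $\chi(A')=1-\rho$. The line bundle $M=(AA')^{**}$ has $\rho(M)=\rho$. The auto-equivalences $-\otimes\calo(1)$ and $J\otimes_A-$ preserve $\rho(M)$, and change $t(M)$ by $2$ and $-d$ respectively. When $d$ is even, $t(M)\equiv t\pmod2$ by (\ref{eparity}). So in all cases we can arrange that $t(M)=t$. Now (\ref{erho}) gives $c_2(M)=c_2$.
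\qed \vspace{2mm}

The theorem fails for special ramification curves. For example, a very general symmetric $3\times3$ matrix of cubic forms gives a maximal order $A=\calo\oplus\calo(-3)^3$ ramified on a smooth curve of degree nine, and $\rho(A)=-3$.

\section{The case of minimal second Chern class} \label{sminimal}

We first recover, in every degree, the dichotomy found in \cite{CK} for quartics.

\begin{cor}
Let $A$ be as in theorem~\ref{tmain}. Fix $c_1\equiv d\pmod 2$, and take the least $c_2$ for which $\mathcal M(c_1,c_2)$ is non-empty. Then this scheme consists of line bundles, and it is a finite set of reduced points or a smooth projective curve. If $d$ is even, both cases occur, according to $c_1$ modulo $4$. If $d$ is odd, the dimension is $\eps$.
\end{cor}
\textbf{Proof.}
Lowering $c_2$ by one lowers $\rho$ by two, so $\rho$ is $0$ or $1$. Its value follows from (\ref{eparity}). A module which is not reflexive would have a reflexive hull with smaller $c_2$.
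\qed \vspace{2mm}

The construction in \cite{CK} rests on the fact that the double plane branched on the quartic splits the order. The next result shows what replaces this in higher degree.

\begin{cor}
Let $D$ be generic of degree $d\geq4$. Among double planes which split $Q(D,\eta)$ and whose branch curve contains $D$, the least degree of the branch curve is $2d-4$.
\end{cor}
\textbf{Proof.}
Let $F$ be the equation of $D$. If the branch curve is $FG=0$, then $G/F$ has a square root in $Q(D,\eta)$. If $\deg FG\leq2d-6$, this is a Higgs field, contrary to theorem~\ref{tsmooth}.

For the converse, take a standard form with $-\chi(V)=\rho$ equal to $0$ if $d$ is even and to $\eps$ if $d$ is odd. Then $\chi(V^*(-2))=\chi(V(-1))=d-3-\rho>0$, and $h^2(V^*(-2))=h^0(V(-1))=0$. So $V^*(-2)$ has a non-zero section. As in lemma~\ref{lobstr}, it is an element of trace zero whose square is $G/F$, for a form $G$ of degree $d-4$.
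\qed \vspace{2mm}

Finally, we solve the problem of Artin and de Jong for the generic algebras. The resulting upper bound holds without any genericity hypothesis.

\begin{thm}
Let $D$ be a smooth plane curve of degree $d\geq4$ and genus $g$, and let $\eta\neq0$.
\begin{enumerate}
\item Suppose that $D$ is generic. The second Chern classes of the maximal orders in $Q(D,\eta)$ are exactly the integers $g+2+\rho$ with $\rho\geq0$, subject to $\rho\equiv\eps\pmod2$ when $d$ is odd.
\item For every $D$, the algebra $Q(D,\eta)$ has a maximal order with $c_2\leq g+3$. If $d$ is even, it has one with $c_2\leq g+2$.
\end{enumerate}
\end{thm}
\textbf{Proof.}
A maximal order $A'$ has $c_1=-d$, so Riemann--Roch gives
\[ c_2(A')=g+2+(1-\chi(A')) .\]
The maximal orders are the endomorphism sheaves of line bundles. So part (1) follows from theorem~\ref{tmain} and (\ref{eparity}).

For part (2), use lemma~\ref{lgysin} to deform $(D,\eta)$ to a generic pair over $K$. The deformed algebra has a maximal order satisfying the bound, and this order is defined over some $\C((\tau^{1/m}))$. Extend it to a maximal order $\mathcal A$ on the projective plane over $\C[[\tau^{1/m}]]$. Then $\mathcal A$ is reflexive, so it is locally free outside a finite set, and its closed fibre $A_0$ is torsion-free. It is Azumaya at the generic point of the closed fibre, so $A_0$ is an order in $Q(D,\eta)$.

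By flatness, $A_0$ has the same Chern classes as the generic fibre. In particular $c_1(A_0)=-d$, which is also the first Chern class of any maximal order containing $A_0$. Hence $A_0^{**}$ is maximal, and $c_2(A_0^{**})\leq c_2(A_0)$.
\qed

\end{document}
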